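\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr O}
\newcommand{\LL}{\mathscr L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\title[ACM bundles of arbitrary rank]{ACM bundles of arbitrary rank\\ on prime Fano threefolds}
\author{Claude}
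\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth non-hyperelliptic prime Fano threefold of genus $g$. We determine the Chern classes of the stable ACM bundles on $X$ with $|c_1|\le 1$, in every rank, and those of the semistable ACM bundles of rank $r\geq (6g-2)|c_1|>0$. For all other ranks and normalized first Chern classes we find the largest value of $c_2$, and we realize an explicit interval of values below it.

The results are applied to bundles of rank $3$ and $4$ and to quartic threefolds.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $E$ on a smooth polarized threefold $X$ is \emph{arithmetically Cohen--Macaulay} (ACM) if $\HH^1(E(m))=\HH^2(E(m))=0$ for all $m\in\Z$. The first question about these bundles is which Chern classes they can have. We study it when $X$ is a complex \emph{prime Fano threefold}, that is, when $\Pic(X)$ is generated by the ample class $H=-K_X$. The genus $g$ is defined by $H^3=2g-2$. We assume that $X$ is \emph{non-hyperelliptic}, meaning that $H$ is very ample.

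In rank $2$ the answer is known. Madonna \cite{Ma} listed the possible Chern classes. Brambilla and Faenzi \cite{BF} refined the list to
\[
c_1=0,\ c_2\in\{2,4\},\qquad\text{or}\qquad c_1=1,\ c_2=1\text{ or }\tfrac g2+1\le c_2\le g+3.
\]
They showed that every case occurs if $X$ contains a line with normal bundle $\OO\oplus\OO(-1)$. Ciliberto, Flamini and Knutsen \cite{CFK} removed this hypothesis. Apart from the bundles given by lines and conics ($c_2=1,2$), all these bundles are stable.

In higher rank only particular families have been constructed. Arrondo and Madonna \cite{AM} bounded the Chern classes of ACM bundles of rank $3$ and $4$ with enough sections on a general quartic threefold, and realized some of them. Ulrich bundles of every even rank are found in \cite{CFK}, and Mukai bundles in \cite{Mu2,BKM1}. Related results are available for instanton bundles of higher rank \cite{CF}, and for the cohomology of general stable sheaves on K3 surfaces \cite{CNY}.

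\medskip

Our aim is to remove the restriction on the rank. Throughout, stable and semistable refer to the slope. After twisting and dualizing, a bundle of rank $r$ has $0\le c_1\le r/2$. We write Chern classes as integers, and replace $c_2$ by the additive invariant
\[
s=r+(g-1)c_1^2-c_2 .
\]
Proposition \ref{necessary} and Theorems \ref{one}, \ref{zero}, \ref{any} and \ref{sharp} together give the following.

\begin{thm*}
Let $X$ be a smooth prime Fano threefold of genus $g$ with $-K_X$ very ample. Fix integers $r\ge2$, $0\le c_1\le r/2$ and $s$, and consider ACM bundles on $X$ with these invariants.
\begin{enumerate}[i)]
\item If $c_1=0$, a stable one exists if and only if $s=-r$, that is, $c_2=2r$.
\item If $c_1=1$, a stable one exists if and only if
\[
-r\le s\le \frac gr\quad(\text{for } r<g),\qquad\quad
-r\le s\le \frac{2g-2-r}{g}\quad(\text{for } r\ge g).
\]
\item If $c_1\ge1$ and $r\ge(6g-2)c_1$, a semistable one exists if and only if
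\[
-r\le s\le \frac{(2g-2)c_1-r}{g}.
\]
\item For any $c_1\ge1$, a semistable one can exist only if $s\ge -r$, and it does exist if $-r\le s\le ((g-1)c_1-r)/g$.
\end{enumerate}
In all cases $c_3=2r+(g-1)c_1^2+(c_1-1)c_2-\frac13\big((g+11)c_1+(2g-2)c_1^3\big)$.
\end{thm*}

No generality is assumed on $X$. For $r=2$ this is the stable part of the classification of \cite{BF,CFK}, which is our starting point. The theorem shows that the two obvious constraints, namely $\chi(E)\geq0$ and Mukai's inequality on a K3 section, are not sufficient in large rank.

For $c_1\ge2$ and $r<(6g-2)c_1$ we do not determine the smallest $c_2$, except when $(r,c_1)=(4,2)$. However, the bound in (iii) is necessary as soon as $r>(g+1)c_1$, so in that range at most $c_1$ values of $c_2$ remain undecided. Unstable bundles of higher rank are not considered.

The proof raises the rank by modifying bundles along rational normal curves. To reach the extremal values we show that every $X$ contains such curves in all degrees up to $g+1$, and that some hyperplane section of $X$ carries an Ulrich sheaf of rank one. Several tools are borrowed. The count of hyperplane sections through a curve follows \cite{CFK}, and the use of conics for $c_1=0$ extends the method of \cite{BF}. We also use the construction of Lazarsfeld \cite{La} and Mukai, extensions along Farey fractions as in \cite{Yo}, and the stability of coherent systems \cite{LP}.

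Section \ref{prel} collects basic facts and proves the necessary conditions. Section \ref{curves} deals with rational curves and Ulrich sheaves. Existence is proved in Section \ref{secone} for $c_1=1$, in Section \ref{seczero} for $c_1=0$, and in Section \ref{secany} for arbitrary $c_1$. Applications are given in Section \ref{apps}.

\section{Preliminaries}\label{prel}

\subsection{Prime Fano threefolds}
From now on $X\subset\p^{g+1}$ is as in the main theorem, so $3\le g\le12$. We put $n=g-1$. The following facts are recalled in \cite[\S2.3]{BF}. The threefold $X$ is ACM, and a very general hyperplane section is a K3 surface with Picard group $\Z H$. The letter $S$ always denotes such a section. The Hilbert scheme of lines of $X$ is a curve, and for $g=3$ there are two disjoint lines. Finally, $X$ is covered by smooth conics with trivial normal bundle. Note also that all hyperplane sections are integral and that $H\cdot c_2(X)=24$.

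We write $\HH^i_*(E)=\bigoplus_m\HH^i(E(m))$, and call a sheaf \emph{acyclic} if all its cohomology vanishes. The ideal sheaf of a smooth rational curve $R$ is acyclic. If $B$ is acyclic, then
\begin{equation}\label{extR}
\Ext^i(\cI_R,B)=\Ext^{i+1}(\OO_R,B),\qquad \Ext^2(\cI_R,B)=\Hom(B,\OO_R(-1))^*.
\end{equation}
Twists are always by multiples of $H$, except that $\OO_{\p^1}(i)$ denotes the line bundle of degree $i$ on a rational curve.

\subsection{Admissible bundles and basic formulas}
The \emph{invariants} of a sheaf $E$ on $X$ or $S$ are $(r,c,s)$, where $r=r(E)$ is the rank, $c=c(E)=c_1(E)$ is the \emph{degree}, and $s=r+nc^2-c_2$. On $S$ they form the Mukai vector. We set
\[
\delta=2nc-r-gs .
\]
An ACM bundle $E$ on $X$ is \emph{admissible} if $\HH^0(E(-1))=\HH^0(E^*)=0$. Then $E(-1)$ and $E^*$ are acyclic, and $\chi(E(-1))=0$ is the formula for $c_3$ in the main theorem. Restricting to $S$ and to a smooth curve section $C\subset S$, we find
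\begin{equation}\label{restr}
\HH^0(E)=\HH^0(E_S)=\HH^0(E_C),\qquad \HH^0(E_S^*)=0,\qquad \HH^1(E_C(1))=0 .
\end{equation}
Extensions of admissible bundles are admissible. For admissible $E$ and $E'$, Riemann--Roch gives
\begin{gather}
\hh^0(E)=r+s,\qquad \hh^0(E(1))-(g+2)\hh^0(E)=\delta,\label{RR}\\
\chi(E,E')=(r-c)s'+c's+cr'-c'r-ncc'.\label{euler}
\end{gather}

\subsection{Stability}
Call a torsion-free sheaf on $X$ or $S$ \emph{positive} if it has a subsheaf of full rank which is an iterated extension of ideal sheaves of (possibly empty) subschemes of codimension at least $2$. Generically globally generated sheaves are positive.

\begin{lem}\label{degone}
Let $E$ be a torsion-free sheaf of rank $r$ and degree $1$ on $X$ or $S$.
\begin{enumerate}[a)]
\item $E$ is stable if and only if it has no non-zero map to a stable reflexive sheaf of degree $\le0$.
\item If $E$ is positive and $\Hom(E,\OO)=0$, then $E$ is stable.
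\item Let $E$ be stable and $W\subset\HH^0(E)$. The map $W\otimes\OO\to E$ is injective if $\dim W\le r$, has torsion-free cokernel if $\dim W<r$, and is surjective outside codimension $2$ if $\dim W>r$. In particular, $E$ is positive if $\hh^0(E)\ge r-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Stability means that all non-zero torsion-free quotients have positive degree, which gives (a). A stable reflexive sheaf of degree $\le 0$ that receives a non-zero map from a positive sheaf has a section, so it is $\OO$. This gives (b). For (c), use that subsheaves of rank $<r$ have degree $\le0$, and that a globally generated torsion-free sheaf of degree $\le0$ is trivial.
\end{proof}

For instance, the rank $g$ bundle $T=T_{\p^g}(-1)|_S$ is stable.

\begin{lem}\label{mukai}
A stable sheaf $N$ on $S$ satisfies $rs\le nc^2+1$. If $c=1$ and $h=\hh^1(N)$, then $(r+h)(s+h)\le g$.
\end{lem}

\begin{proof}
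The first inequality is Mukai's \cite{Mu1}. For the second, apply the first to the universal extension $0\to\OO_S^h\to N'\to N\to0$. Since $\Hom(N',\OO_S)=0$, the sheaf $N'$ is stable by Lemma \ref{degone}(a).
\end{proof}

\subsection{Restrictions on the Chern classes}

\begin{prop}\label{necessary}
Let $E$ be an ACM bundle of rank $r\geq 2$, either stable with $c=0$ or semistable with $0<c<r$. Then $E$ is admissible and $s\ge-r$, with equality if $c=0$. If $r>(g+1)c$, then $\delta\ge0$. If $c=1$, then $rs\le g$, and $\delta\ge0$ for $r\ge g$.
\end{prop}

\begin{proof}
The first assertion follows from the slope of $E$ and \eqref{RR}. Also by \eqref{RR}, the space $\Sigma$ of linear relations among the sections of $E$ has dimension at least $-\delta$. A non-zero element of $\Sigma$ is a map $T_{\p^{g+1}}(-1)|_X\to E$. Its image is globally generated and not trivial, so it has slope at least $1/(g+1)$. Hence $\Sigma=0$ if $r>(g+1)c$.

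Let $c=1$. If $s\le0$, then $\Sigma=0$ by Lemma \ref{degone}(c). If $s\ge1$, then $E_S$ is positive, hence stable, so $rs\le g$. It remains to exclude $(r,s)=(g,1)$, where $\delta=-2$. In that case the kernel of $\HH^0(E)\otimes\OO_X\to E$ is a negative line bundle. So $\dim\Sigma\le1$, a contradiction.
\end{proof}

\subsection{ACM bundles of rank $2$}
We use the following known results.

\begin{thm}[{\cite[Theorem 1.2]{CFK}, \cite[Theorem 4.1]{BF}}]\label{ranktwo}
For $-2\le s\le g/2$ there is a stable ACM bundle $F$ with invariants $(2,1,s)$. Unless $(g,s)=(4,2)$, it can be taken in a reduced component of the moduli space of the expected dimension $g-2s$, so that $\Ext^2(F,F)=0$. There is also a stable ACM bundle with invariants $(2,0,-2)$.
\end{thm}

\section{Rational curves and Ulrich sheaves of rank one}\label{curves}

\subsection{Rational normal curves}
A \emph{free family} of degree $d$ is a component of $\overline M_{0,0}(X,d)$ whose curves cover $X$ and whose general member is a map from $\p^1$, birational onto its image. It has dimension $d$. Its general member is free, avoids any given subset of codimension $2$, and meets any given surface transversally; see \cite[II.3]{Ko}.

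\begin{prop}\label{rnc}
For $2\le d\le g+1$ there is a free family $M_d$ whose general member is a rational normal curve spanning a $\p^d$.
\end{prop}

\begin{proof}
\step{1}{Construct a free family in each degree $d\ge2$.}
For $d=2$ take conics. Given $M_d$, a general member $R$ meets the ample surface swept out by lines, and it meets only finitely many lines. Attach one of them to $R$ at one point. Near the resulting stable map, the maps with reducible domain are cut out by one equation and form a locus quasi-finite over $M_d$. A component $M_{d+1}$ through this point has dimension at least $d+1$. So its general member has irreducible domain, and its boundary dominates $M_d$. Hence its curves cover $X$. The general member is birational onto its image because the limit cycle is reduced.

\step{2}{Count the hyperplane sections containing a general $R\in M_d$.}
Put $h=\hh^0(\cI_R(1))$. We must show that $h=g+1-d$, so assume $h\ge g+2-d$. The pairs $(R,Y)$ with $R\subset Y\in|H|$ form an irreducible variety of dimension $d+h-1\ge g+1$. Let $\cZ\subset|H|$ be the closure of its image. A general $Y\in\cZ$ contains a family of curves $R$ of dimension $k=d+h-1-\dim\cZ$.

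If $\dim\cZ\ge g$, then $Y$ is smooth or, when $\cZ$ is the dual variety, has a single node. So $Y$ is not uniruled, whence $k=0$, $\cZ=|H|$ and $h=g+2-d$. Since $\Pic(S)=\Z H$, this forces $g=3$ and $R$ to be a plane quartic, contradicting $h=1$. Therefore $\dim\cZ\le g-1$ and $k\ge2$.

Let $\varphi:\tilde Y\to Y\subset X$ be the minimal resolution of the normalization, and let $K=K_{\tilde Y}$. The surface $\tilde Y$ is rational, and the strict transform of $R$ satisfies $k\le -K\cdot R-1$. The trace map embeds $\HH^0(K+H)$ into $\HH^0(\omega_Y(1))=\HH^0(\OO_Y(1))$. So at most $h-1$ independent sections of $K+H$ vanish on $R$, and
\[
\hh^0(K+H)\le h-1+d-k=\dim\cZ .
\]
Resolve simultaneously over an open subset of $\cZ$. A tangent vector to $\cZ$ then gives a section $\nu$ of $\varphi^*T_X/T_{\tilde Y}$, and thus a section $\nu\wedge\bigwedge^2d\varphi$ of $K+H$. The map $T_Y\cZ\to\HH^0(K+H)$ is injective, as one sees on the smooth locus of $Y$. So it is bijective. Consequently \emph{all sections of $K+H$ vanish wherever $\varphi$ is not an immersion.}

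\step{3}{Show that $\varphi$ is an immersion.}
Let $g-e$ be the geometric genus of a general hyperplane section of $Y$. Then $K\cdot H=-2e$ and $\dim\cZ=\hh^0(K+H)=g-e$. So $e\ge1$ and $Y$ is singular along a curve. This cannot happen on a smooth quartic, so $H^2\ge6$ on $\tilde Y$.

Suppose that $|K+H|$ has a base point. By Reider's theorem \cite{Re}, there is an effective divisor $A$ with $(H\cdot A,A^2)=(0,-1)$ or $(1,0)$. As $(K+A)\cdot H<0$, we have $\chi(K+A)\le0$, that is, $K\cdot A\le-2-A^2$. In the first case this contradicts the minimality of the resolution. In the second case $\hh^0(A)\ge\chi(A)\ge2$, so $Y$ is swept out by lines. This is impossible because $Y$ contains a general $R$. Thus $|K+H|$ is free, and $\varphi$ is an immersion with normal bundle $K+H$.

Now $24=c_2(\varphi^*T_X)=(12-K^2)-K\cdot(K+H)$, so $K^2=e-6$. Hence $0\le(K+H)^2=2g-8-3e$. In particular $e\le5$ and $\dim\cZ\ge4$.

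\step{4}{Derive a contradiction.}
Locally $Y$ is a union of smooth sheets. Suppose that three of them meet along a curve. Its degree is at most $e/3$, so it is a line. Only one hyperplane section can have multiplicity $\geq3$ along a given line. Indeed, if $A$ is the exceptional divisor over the line, then $H-A$ is nef, while for $m,m'\ge3$
\[
(H-mA)(H-m'A)(H-A)=2g-2-m-m'-2mm'<0 .
\]
We would get $\dim\cZ\le1$. So there is no such curve.

Let $D$ be the complement of the diagonal in $\tilde Y\times_X\tilde Y$, with projections $p_1,p_2$. It is a projective, locally complete intersection curve with $\omega_D=(p_1^*K+p_2^*K+H)|_D$. Locally over $\tilde Y$, it is the disjoint union of the divisors cut by the other sheets, and these have no common components. By adjunction their sum is a divisor $\Gamma\in|-K|$. Thus $\OO_\Gamma\to p_{1*}\OO_D$ is injective with cokernel of finite length, and $\chi(\OO_D)\ge\chi(\OO_\Gamma)=0$. On the other hand,
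\[
-2\chi(\OO_D)=\deg\omega_D=-K\cdot(2K+H)=12 .
\]
This contradiction finishes the proof.
\end{proof}

We need a Grauert--M\"ulich theorem for twisted cubics. It rests on \cite[Theorem 1.3]{BLRT}: for a dominant component of the space of rational curves on a smooth Fano threefold, the curves through a general point form an irreducible family, unless their images are anticanonical conics or are contracted by a del Pezzo fibration. Neither exception applies to $M_3$.

\begin{lem}\label{GM}
Let $N$ be a stable sheaf of rank $2$ and degree $1$ on $X$. For general $R\in M_3$ we have $N_R\cong\OO_{\p^1}(1)\oplus\OO_{\p^1}(2)$.
\end{lem}

\begin{proof}
Otherwise $N_R=\OO_{\p^1}(\alpha)\oplus\OO_{\p^1}(3-\alpha)$ with $\alpha\ge3$. The first summand defines a rational map, over $X$, from the universal curve to the bundle of lines in $N$. The normal bundle of $R$ is $\OO_{\p^1}\oplus\OO_{\p^1}(1)$, so the relative tangent bundle of the evaluation map restricts to $\OO_{\p^1}(-1)$ on $R$. The relative differential is therefore a map $\OO_{\p^1}(-1)\to\OO_{\p^1}(3-2\alpha)$, and it vanishes. Since the general fibre of the evaluation map is irreducible, the first summand comes from a rank one subsheaf of $N$ of positive degree. This contradicts stability.
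\end{proof}

\subsection{Ulrich sheaves on hyperplane sections}

\begin{lem}\label{skew}
Let $g\ge4$ and let $R\in M_{g-2}$ be general. Then some line of $X$ is disjoint from the span $\Lambda$ of $R$.
\end{lem}

\begin{proof}
Let $e$ be the total degree of the curves in $\Lambda\cap X$ other than $R$. Cutting all these curves and $R$ with $S$, we get a finite set $Z$ with $\hh^0(\cI_{Z,S}(1))\ge3$ and $\hh^1(\cI_{Z,S}(1))\ge e$. Lemma \ref{mukai} gives $e\le(g-2)/2$.

Let $B\subset X$ be a surface swept out by an irreducible family of lines. It spans at least a hyperplane, so it lies in no tangent space of $X$ and is not a cone. Let $\tilde B\to B$ be its birational model as a $\p^1$-bundle over a smooth curve. Suppose that all lines of the family meet $\Lambda$. The intersection points define a section of $\tilde B$, which maps onto a curve $\Delta\subset\Lambda\cap B$ of degree at most $e$. Either $\Delta$ lies in the singular locus of $B$, or the section has self-intersection $2\deg\Delta-\deg B<0$. So $\Delta$ is one of finitely many curves independent of $R$, and hence $R\cap\Delta=\emptyset$.

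Now $R$ meets $B$ in at least $g-2$ points. The line of the family through such a point also meets $\Delta$, so it lies in $\Lambda$. A line contains at most two points of $R$. Therefore $e\ge\deg\Delta+(g-2)/2$, a contradiction.
\end{proof}

\begin{prop}\label{ulrich}
There are a hyperplane section $Y$ and a torsion-free sheaf $\LL$ of rank one on $Y$ such that $\LL$ and $\LL(1)$ are acyclic. If $g=3$, we can also require $\Ext^1_X(\LL,\cI_{R'})\ne0$ for some rational normal quartic $R'\subset X$.
\end{prop}

Thus $\LL(2)$ is an Ulrich sheaf. It is ACM, and $\HH^0_*(\LL(2))$ has $2n$ generators in degree $0$ and linear relations \cite[Proposition 2.1]{ES}.

\begin{proof}
Let $Z=R\sqcup L$, with $R$ and the line $L$ as in Lemma \ref{skew}. For $g=3$ take two disjoint lines. Then $Z$ lies on a unique hyperplane section $Y_0$, and the Hilbert scheme has dimension $g-1$ at $Z$. For $\LL_0=\cI_{Z,Y_0}$, the twist $\LL_0(1)$ is acyclic, and
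\[
\hh^0(\LL_0)=\chi(\LL_0)=0,\qquad \hh^2(\LL_0)=1 .
\]
As a sheaf on $X$, $\LL_0$ is stable, with $\Ext^3(\LL_0,\LL_0)=0$ and $\chi(\LL_0,\LL_0)=-n$. So its moduli space has dimension at least $g$ at $\LL_0$.

A nearby sheaf $\LL$ is torsion-free of rank one on some $Y\in|H|$, with $\LL(1)$ acyclic and $\hh^0(\LL)=0$. Let $\Sigma$ be the locus where $\hh^2(\LL)=1$. By relative duality, over $\Sigma$ we have a family of inclusions $\LL\subset\OO_Y$. They define deformations of $Z$, which in turn determine $Y$ and $\LL$. So $\dim\Sigma\le g-1$, and any $\LL\notin\Sigma$ is acyclic.

Let $g=3$ and let $R'\in M_4$ be general. Moving one of the lines of $Z$, we may assume that it meets $R'$. Since $\cI_{R'}$, $\cI_{R'}(1)$ and $\OO_Z(-1)$ are acyclic,
\[
\Ext^i(\cI_{Z,Y_0},\cI_{R'})=\Ext^{i+1}(\OO_Z,\cI_{R'})=\Ext^i(\OO_Z,\OO_{R'}).
\]
These groups vanish for $i=0,3$ and have Euler characteristic zero. So the locus $\Theta$ where $\Ext^1(\LL,\cI_{R'})\ne0$ is locally defined by one determinant. The same formula shows that a point of $\Sigma$ lies on $\Theta$ exactly when one of its two lines meets $R'$. Hence $\LL_0\in\Theta$ and $\dim\Theta\ge2$. As $R'$ meets finitely many lines, $\dim(\Theta\cap\Sigma)\le1$. We take $\LL\in\Theta\setminus\Sigma$.
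\end{proof}

\section{Bundles with first Chern class one}\label{secone}

We say that $(r,s)$ \emph{occurs} if there is a stable ACM bundle with invariants $(r,1,s)$. The result of this section is the following.

\begin{thm}\label{one}
Let $r\ge2$ and $s\geq -r$. Assume $rs\le g$ if $r<g$, and $2n-r-gs\ge0$ if $r\ge g$. Then $(r,s)$ occurs.
\end{thm}

By Theorem \ref{ranktwo} we may assume $r\ge3$. We describe two constructions, and then proceed by increasing $c_2$.

\subsection{Two constructions}
Let $E$ be a stable ACM bundle with invariants $(r,1,s)$, and let $R$ be a rational normal curve of degree $d$. Let $\xi=\OO_{\p^1}(j-1)$ on $R$, where $1\le j<d$, and let $\phi:E\to\xi$ be a surjection with kernel $K$. We have
\[
\Ext^1(K,\OO_X(m))=\Ext^2(\xi,\OO_X(m))=\HH^0(\OO_{\p^1}(d-j-1+md)).
\]
The \emph{modification} of $E$ along $\phi$ is the universal extension
\begin{equation}\label{modif}
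0\to\OO_X^{d-j}\to E'\to K\to0 .
\end{equation}

\begin{lem}\label{mod}
The sheaf $E'$ is a stable bundle with invariants $(r+d-j,1,s-j)$, and it is positive if $E$ is. Moreover $\HH^2_*(E')=0$ and $\HH^1_*(E')=\coker(\HH^0_*(E)\to\HH^0_*(\xi))$. In particular, $E'$ is ACM if $\HH^0(\phi)$ is surjective.
\end{lem}

\begin{proof}
As $R$ is projectively normal, the module $\bigoplus_m\Ext^1(K,\OO_X(m))$ is generated in degree $0$. So $\Ext^1(E',\OO_X(m))=0$ for all $m$. This gives $\HH^2_*(E')=0$ and, since $K$ has homological dimension one, local freeness. We have $\Hom(E',\OO_X)=0$, so $E'$ is stable by Lemma \ref{degone}(a). The remaining assertions follow from \eqref{modif}.
\end{proof}

\begin{corol}\label{moves}
\begin{enumerate}[a)]
\item Let $E$ as above be positive, and let $2\le d\le\min\{g+1,\,r-1,\,r+s\}$. For general $R\in M_d$ there is $\phi:E\to\OO_R$ with $\HH^0(\phi)\neq0$. So $(r+d-1,s-1)$ is realized by a positive bundle.
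\item If $1\le s\le g/2$, then $(3,s-2)$ occurs.
\end{enumerate}
\end{corol}

\begin{proof}
(a) By positivity, $E_R$ is the sum of a trivial bundle and an ample bundle $P$ of degree $d$. So $P$ has rank at most $d$. By Lemma \ref{degone}(c), $d$ independent sections of $E$ span a trivial subbundle of $E_R$. It cannot be contained in $P$, so some projection $E_R\to\OO_R$ is non-zero on sections.

(b) A bundle $F$ realizing $(2,s)$ has at least $3$ sections, so it is globally generated along a general $R\in M_3$. Lemma \ref{GM} gives a surjection $F\to\OO_{\p^1}(1)$, which is then surjective on sections.
\end{proof}

For the second construction, let $\LL$ be a torsion-free sheaf of rank one on a hyperplane section. We say that it has \emph{type} $(r,s)$ if
\[
\HH^1_*(\LL)=0,\quad \HH^0(\LL(-1))=\HH^2(\LL)=0,\quad \hh^2(\LL(-1))=r,\quad \hh^0(\LL)=s .
\]
By Serre duality, $\LL^D=\mathscr Ext^1_X(\LL,\OO_X)$ then has type $(s,r)$. If $E$ realizes $(r,s)$ with $s\ge0$, its quotient by $r$ independent sections has type $(r,s)$. We prove a partial converse.

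\begin{lem}\label{LM}
Let $\LL$ have type $(r,s)$ with $r\ge3$. Then $(r,s)$ occurs in each of the following cases:
\begin{enumerate}[a)]
\item $\HH^0_*(\LL^D)$ is generated in degree $0$;
\item $s\ge1$ and $r(s+1)>g$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Ext^1(\LL,\OO_X(m))=\HH^0(\LL^D(m))$. Consider the universal extension
\[
0\to\OO_X^r\to E\to\LL\to0.
\]
It does not split at the generic point of the support of $\LL$, so $E$ is torsion-free. Moreover $\HH^1_*(E)=0$ and $\Hom(E,\OO_X)=0$, so $E$ is stable, with invariants $(r,1,s)$. Finally, $\HH^2(E(-1-m))$ is dual to the cokernel of $\HH^0(\LL^D)\otimes\HH^0(\OO_X(m))\to\HH^0(\LL^D(m))$. This proves (a), and shows that $\HH^2(E(m))=0$ for $m\ge-1$ in any case.

For (b) it suffices to prove $\HH^1_*(E_S)=0$, since then all the maps $\HH^2(E(m-1))\to\HH^2(E(m))$ are injective. We know that $\HH^2(E_S)=0$ and that $\HH^1(E_S(m))=0$ for $m\ge0$. So $E_S$ is stable. It is locally free, as otherwise $E_S^{**}$ would violate Lemma \ref{mukai}.

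Suppose that $0\to E_S\to N\to\OO_S(1)\to0$ does not split. The bundle $N$ has invariants $(r+1,2,s+g)$, so it is not stable, by Lemma \ref{mukai}. All its non-zero torsion-free quotients have positive degree. Hence there is an exact sequence $0\to N_1\to N\to N_2\to0$ with $N_i$ stable of degree one and $r(N_1)\le r(N_2)$. If $r(N_1)=1$, then $N_1=\OO_S(1)$ splits the extension. Otherwise Lemma \ref{mukai} gives $s+g\le g/2+g/2$, which is false. So $\HH^1(E_S(-1))=0$.

For lower twists it is now enough to see that $\HH^0(E_C(-1))=0$ on a general curve section $C$. If not, $E_C$ has a line subbundle of degree at least $\deg E_C$. The quotient is generically globally generated of degree $\le0$, hence trivial. This contradicts $\HH^1(E_C(1))=0$.
\end{proof}

\subsection{ACM bundles with small $c_2$}

\begin{proof}[Proof of Theorem \ref{one} for $s\ge1$]
Here $r<g$ and $rs\le g$. We use induction on $r$. Suppose first that $r(s+1)\le g$. For $r=3$ we apply Corollary \ref{moves}(b). For $r\ge4$ we apply Corollary \ref{moves}(a) to $(r-1,s+1)$, with $d=2$.

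Suppose now that $r(s+1)>g$. By Lemma \ref{LM}(b) and duality, it is enough to find a sheaf of type $(s,r)$. For $s=1$ we take $\cI_{R,Y}(1)$, where $R$ is a rational normal curve of degree $g-r\geq1$ and $Y$ is a hyperplane section containing it. For $s=2$ we use that $(2,r)$ occurs. The cases left are
\[
(g;r,s)=(9;3,3),\ (10;3,3),\ (12;3,4),\ (12;4,3).
\]
The second and third follow from Corollary \ref{moves}(b), and the third provides the sheaf needed for the fourth.

If $g=9$, then $X$ is a transverse linear section of the Lagrangian Grassmannian $LG(3,6)$, see \cite{Mu2,BKM2}. The dual tautological bundle is ACM by Bott's theorem: its $m$-th twist has shifted weight $(m+4,m+2,m+1)$, which is singular for $-4\le m\le-1$ and gives top cohomology for $m\le-5$. Its restriction to $X$ is admissible and generated by $6$ sections, so it realizes $(3,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one} for $s=0$]
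Here $r\le2g-2$. For $r=2g-2$, apply Lemma \ref{LM}(a) to the sheaf of Proposition \ref{ulrich}. For $r=2g-3$, apply it with $\LL^D=\cI_{R,Y}(2)$, where $R\subset Y$ is a rational normal curve of degree $g$; recall that the ideal of $R$ in its span is generated by quadrics. For $4\le r\le2g-4$, put $r_0=\min\{r-1,g-1\}$ and apply Corollary \ref{moves}(a) to $(r_0,1)$, with $d=r-r_0+1$. The remaining case is $r=3$ and $g\ge4$, which follows from Corollary \ref{moves}(b).
\end{proof}

\subsection{ACM bundles with intermediate $c_2$}\label{inter}

\begin{proof}[Proof of Theorem \ref{one} for $2-r\le s<0$]
Here $\delta\ge0$. We construct positive bundles by descending induction on $s$. Put $d=\max\{2,g+1-\delta\}$ and $(r_0,s_0)=(r-d+1,s+1)$. This pair again has $\delta\ge0$.

If $d=2$, then $r_0+s_0=r+s\ge2$, and Corollary \ref{moves}(a) applies unless $r=3$. In that case $s=-1$, and we use Corollary \ref{moves}(b) and Lemma \ref{degone}(c).

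If $d>2$, then $r_0=2n-gs_0$ and $r_0+s_0\ge2n\ge g+1$. So Corollary \ref{moves}(a) applies unless $g=3$, $d=4$ and $(r_0,s_0)=(4,0)$. In that case take $\LL$ and $R'$ from Proposition \ref{ulrich}, and let $E$ be the bundle constructed from $\LL$. Since $E^*$ and $\cI_{R'}$ are acyclic,
\[
\Hom(E,\OO_{R'})=\Ext^1(E,\cI_{R'})=\Ext^1(\LL,\cI_{R'})\ne0 .
\]
A non-zero map $E\to\OO_{R'}$ is non-zero on sections, because $R'\not\subset Y$. So Lemma \ref{mod} applies.
\end{proof}

\subsection{ACM bundles with the two largest values of $c_2$}
For the bundles with at most one section we combine a modification with a deformation.

\begin{lem}\label{deform}
Let $E$ realize $(r,s)$, with $\Ext^2(E,E)=0$. Let $R\in M_3$ be general, and assume that the summands of $E_R$ have degrees in $[0,2]$. Let $\phi:E\to\xi=\OO_{\p^1}(1)$ be a surjection. Assume that $\phi(\sigma)\neq0$ for some $\sigma\in\HH^0(E)$, and that $E(1)$ is globally generated at the zero of $\phi(\sigma)$. Then $(r+1,s-2)$ is realized by a bundle $E''$ with $\Ext^2(E'',E'')=0$.
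\end{lem}

\begin{proof}
Consider the modification $0\to\OO_X\to E'\to K\to0$. The hypotheses make $\HH^0(E(m))\to\HH^0(\xi(m))$ surjective for $m\ge1$. So $\HH^1_*(E')=\HH^1(E')$ has dimension at most one.

We claim that $\Ext^2(K,E')=0$. This group lies between $\Ext^2(E,E')$ and $\Ext^3(\xi,E')$. The former vanishes because $\HH^2(E^*)$, $\Ext^1(E,\xi)$ and $\Ext^2(E,E)$ do. The latter is dual to $\Hom(K_R,\OO_{\p^1}(-2))$. Now $K_R$ is an extension of $\ker(E_R\to\xi)$, which has no $\HH^1$, by $\mathscr Tor_1(\xi,\OO_R)=\OO_{\p^1}\oplus\OO_{\p^1}(1)$. So its summands have degree $\ge-1$, and the claim follows.

We deduce that $\Ext^2(E',E')=0$, and that the map $\Ext^1(E',E')\to\HH^1(E')$ induced by the section $\OO_X\to E'$ is surjective. If $\hh^1(E')=1$, there is therefore a deformation of $E'$ over a smooth curve along which this section does not lift to first order. Then $\hh^0$ drops, and so does $\hh^1$. In either case a general deformation $E''$ of $E'$ is ACM.
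\end{proof}

\begin{proof}[Proof of Theorem \ref{one} for $r+s\in\{0,1\}$]
\emph{Rank $3$.} Let $F$ realize $(2,0)$ or $(2,-1)$, with $\Ext^2(F,F)=0$. A non-zero section $\sigma$ of $F$ vanishes on an ACM curve $A$ of degree $c_2(F)\ge4$, with $\omega_A\cong\OO_A$. The Artinian reduction of its coordinate ring is Gorenstein, with Hilbert function $(1,c_2(F)-2,1)$. So the ideal of $A$ is generated in degrees $\le2$, and $F(1)$ is globally generated. A general $R\in M_3$ misses $A$, so $\sigma$ does not lie in the summand $\OO_{\p^1}(2)$ of Lemma \ref{GM}. Hence Lemma \ref{deform} gives $(3,-2)$ and $(3,-3)$.

\emph{Rank $4$, one section.} Let $E$ realize $(3,-1)$, and put $W=\HH^0(E)\cong\C^2$. On a general $R\in M_3$ we have $0\to W\otimes\OO_R\to E_R\to\OO_{\p^1}(3)\to0$. So the image of $\Hom(E,\xi)\to\Hom(W,\HH^0(\xi))$ has codimension at most one. A hyperplane in the space of $2\times2$ matrices contains an invertible matrix. Thus Lemma \ref{mod} gives $(4,-3)$.

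\emph{Rank $4$, no sections.} Let $E$ realize $(3,-2)$, with $\Ext^2(E,E)=0$, and let $\sigma$ be its section. The quotient of $E$ by $\sigma$ is stable, so Lemma \ref{GM} gives
\[
0\to\OO_R\xrightarrow{\sigma} E_R\to\OO_{\p^1}(1)\oplus\OO_{\p^1}(2)\to0 .
\]
Hence the summands of $E_R$ have degrees in $[0,2]$, a general $\phi:E\to\xi$ is surjective, and $\phi(\sigma)$ vanishes at a general point of $R$. It remains to see that $E(1)$ is generically globally generated. Let $Z$ be a general hyperplane section of a general curve section $C$; it consists of $2n$ points. The cokernel of $\HH^0(E(1))\to\HH^0(E_Z(1))$ has dimension at most $\hh^1(E_C)=n+1<2n$. So $E(1)$ is generated at some point of $Z$. Now Lemma \ref{deform} gives $(4,-4)$.

\emph{Rank $r\ge5$.} By induction, let $E$ realize $(r-2,s+2)$. Let $G$ be a stable ACM bundle with invariants $(2,0,-2)$. We have $\Ext^3(E,G)=0$ by stability, and $\chi(E,G)=8-2r<0$ by \eqref{euler}. So there is a non-split extension $0\to G\to E'\to E\to0$. A non-zero map from $E'$ to a stable reflexive sheaf of degree $\le0$ would restrict to an isomorphism on $G$, and split the extension. Thus $E'$ is stable and realizes $(r,s)$.
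\end{proof}

\section{Bundles with trivial first Chern class}\label{seczero}

\begin{thm}\label{zero}
For every $r\ge2$ there is a stable ACM bundle of rank $r$ with $c_1=0$ and $c_2=2r$. It lies in a generically smooth component of dimension $r^2+1$ of the moduli space.
\end{thm}

\begin{proof}
\step{1}{Deform a sum of ideal sheaves of conics.}
Let $q_1,\dots,q_r$ be general conics, which are pairwise disjoint, and put $P=\bigoplus\cI_{q_i}$. By \eqref{extR}, $\Ext^2(P,P)=0$. We have $\Ext^1(\cI_{q_j},\OO_X(m))=\HH^0(\OO_{q_j}(m))$; let $\eta_j$ be a generator for $m=0$. For $i\ne j$, the map $\Ext^1(\cI_{q_j},\cI_{q_i})\to\C\eta_j$ is an isomorphism, again by \eqref{extR}. Let $A=(A_{ij})$ be the invertible matrix with $A_{ii}=0$ and all other entries $1$. We deform $P$ over a smooth curve in the direction $\theta=(A_{ij}\eta_j)$, and let $E$ be a very general member. It is torsion-free, with $\HH^1_*(E)=0$, $\Ext^2(E,E)=0$ and $\chi(E,E)=-r^2$.

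\step{2}{Prove that $E$ is ACM.}
The map $\Hom(P,\OO_X(m))\to\Ext^1(P,\OO_X(m))$ given by $\theta$ sends $(f_i)_i$ to $(\sum_iA_{ij}f_i|_{q_j})_j$. It is surjective for every $m$. Hence $\Ext^1(E,\OO_X(m))=0$ for every $m$, that is, $\HH^2_*(E)=0$. So $E$ is an ACM bundle.

\step{3}{Prove that $E$ is stable.}
Let $Z=S\cap\bigcup q_j$. The classes $\eta_j$ are independent in $\Ext^1_S(\cI_{Z,S},\OO_S)$, since they are locally non-trivial at different points. Let $C\subset S$ be a general curve in $|mH|$, with $m\gg0$. As $\Ext^1_S(\cI_{Z,S},\OO_S(-m))=0$, the $\eta_j$ remain independent in $\HH^1(\OO_C)$. It suffices to show that $E_C$ is stable.

Otherwise, after a base change $u=v^e$ of the local parameter, there is a flat family of quotients of degree $0$ and intermediate rank. The scheme of degree $0$ quotients of $P_C=\OO_C^r$ is a Grassmannian. So the limit has kernel $W\otimes\OO_C$, with $0\ne W\subsetneq\C^r$. Modulo $v^e$ the family of bundles is trivial, and we can choose the trivialization so that the quotient is constant. As the quotient lifts modulo $v^{e+1}$, we get $\theta(W)\subset W\otimes\HH^1(\OO_C)$. This means that $W$ contains the $j$-th column of $A$ whenever some vector of $W$ has non-zero $j$-th coordinate. Then $W$ contains all the columns, a contradiction.
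\end{proof}

\section{Bundles with arbitrary first Chern class}\label{secany}

\subsection{Extensions along Farey fractions}\label{farey}
Put $\tau(k)=\lfloor(g-2)/k\rfloor$ for $2\le k<g$, and $\tau(k)=\lfloor(2n-k)/g\rfloor$ for $k\ge g$. Given $r\ge2c\ge2$, let $k=\lfloor r/c\rfloor$ and write
\[
(r,c)=x(k,1)+y(k+1,1).
\]

\begin{thm}\label{any}
If $-r\le s\le x\tau(k)+y\tau(k+1)$, there is a semistable ACM bundle with invariants $(r,c,s)$.
\end{thm}

Since $\tau(k)\ge(n-k)/g$, this contains the existence statement in part (iv) of the main theorem. The proof uses a standard lemma.

\begin{lem}\label{mediant}
Let $F_1,F_2$ be stable sheaves on $X$ or $S$ with $c(F_1)r(F_2)-c(F_2)r(F_1)=1$. If an extension $0\to F_2\to F\to F_1\to0$ does not split on the complement of any closed subset of codimension at least $2$, then $F$ is stable.
\end{lem}

\begin{proof}
Let $N\subset F$ be stable, of smaller rank, with $\mu(N)\ge\mu(F)$. Then $N\to F_1$ is non-zero. No fraction with denominator less than $r(F)$ lies in $[\mu(F),\mu(F_1))$. So $\mu(N)=\mu(F_1)$, and $N\to F_1$ is an isomorphism outside codimension $2$. This splits the extension there.
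\end{proof}

For bundles the hypothesis just says that the extension does not split.

Given $x$ stable sheaves of degree one and rank $k$, and $y$ of degree one and rank $k+1$, we assemble them by the following \emph{Farey recursion}. If $\gcd(x,y)>1$, divide them into equal groups with coprime counts, and take the direct sum of the results. If $\gcd(x,y)=1$ and $x+y\ge2$, divide them into two groups with counts $(x_i,y_i)$ such that $x_1y_2-x_2y_1=1$, and apply Lemma \ref{mediant} to the two results. The outcome is semistable, provided that the required extensions exist.

\begin{proof}[Proof of Theorem \ref{any}]
By Theorem \ref{one} we can choose $x$ stable ACM bundles of rank $k$ and $y$ of rank $k+1$, all of degree one, with total invariants $(r,c,s)$, and such that each has $s$ at most $\tau$ of its rank. Let $E_1,E_2$ be two bundles to be joined in the Farey recursion. Since $\Ext^3(E_1,E_2)=0$, it suffices to prove $\chi(E_1,E_2)<0$.

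The form \eqref{euler} increases with $s$ and $s'$. So we may replace the invariants of the constituents by $\alpha=(k,1,\frac{g-2}k)$ and $\beta=(k+1,1,\frac{g-2}{k+1})$. We compute $\chi(\alpha,\alpha)=\chi(\beta,\beta)=-1$ and
\[
\chi(\alpha,\beta)=-\frac{(g-2)(k-1)}{k(k+1)}<0,\qquad
\gamma:=\chi(\alpha,\beta)+\chi(\beta,\alpha)=\frac{g-2}{k(k+1)}-2<0 .
\]
Therefore $\chi(E_1,E_2)\le-x_1x_2-y_1y_2+x_2y_1\gamma+\chi(\alpha,\beta)<0$.
\end{proof}

\subsection{The sharp bound for small slopes}

\begin{thm}\label{sharp}
Let $c\ge1$, $r\ge(6g-2)c$, $s\ge-r$ and $\delta\ge0$. Then there is a semistable ACM bundle with invariants $(r,c,s)$.
\end{thm}

The difficult case is $0\le\delta<g$, where the Farey recursion can lose too much by rounding. We will first make the quotient by all global sections semistable, and then vary the stability condition.

In this subsection we write $t=-s$, so that $\delta=2nc-r+gt$. Let $E$ be admissible, with $\HH^0(E)\otimes\OO_X\to E$ injective. The cokernel $Q(E)$ is an acyclic sheaf of rank $t$. The functor $Q$ is exact on extensions of such bundles. Since $E_1^*$ and $Q(E_2)$ are acyclic, it induces
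\begin{equation}\label{Qext}
\Ext^i(E_1,E_2)\cong\Ext^i(Q(E_1),Q(E_2)).
\end{equation}
If $E'$ is the modification along $\phi:E\to\OO_R$, with $\HH^0(\phi)\ne0$, then \eqref{modif} gives
\[
0\to\cI_R\to Q(E')\to Q(E)\to0 .
\]

Fix the bundle $E_*$ realizing $(3g-2,-1)$ that was constructed in \S\ref{inter}. The sheaf $J=Q(E_*)$ has the form $\cI_D(1)$, with $\dim D\le1$. It fits into
\begin{equation}\label{J}
0\to\cI_{R_*}\to J\to\LL\to0,
\end{equation}
where $R_*$ is a rational normal curve of degree $g+1$ and $\LL$ is as in Proposition \ref{ulrich}. We also fix a very general $S$.

A \emph{block} is a bundle obtained from $E_*$ by applying Corollary \ref{moves}(a) along at least three curves of degree $g+1$, and then along at most one curve of smaller degree. Blocks realize all $(r,s)$ with $r\ge6g-2$ and $0\le\delta<g$. A \emph{standard bundle} is an iterated extension of blocks such that all the curves used are transverse to $S$, pairwise disjoint, and disjoint from $D$. Since the curves are general, they can be chosen to avoid any given curve. We make such choices below without further mention.

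\begin{lem}\label{extension}
Let $E_1,E_2$ be standard bundles built from disjoint curves, and let $Q_i=Q(E_i)$. There is an extension $0\to E_2\to E\to E_1\to0$ such that the restriction to $S$ of $0\to Q_2\to Q(E)\to Q_1\to0$ does not split outside any finite set.
\end{lem}

\begin{proof}
Let $U\subset S$ be the complement of $D$ and of all the curves. By Hartogs' theorem and \eqref{Qext}, it suffices to find a class in $\Ext^1(Q_1,Q_2)$ which is non-zero on $U$. For sheaves $A,B$ on $X$ that are locally free along $U$, set
\[
\epsilon(A,B)=\dim\coker(\Hom_X\to\Hom_U)+\dim\ker(\Ext^1_X\to\Ext^1_U),
\]
where the groups are those of the pair $(A,B)$. This is the dimension of $\HH^0$ of the cone of $\mathbf R\!\Hom_X\to\mathbf R\!\Hom_U$, so it is subadditive in each variable. Hence $\psi=-\chi-\epsilon$ is superadditive. As $\Ext^3(E_1,E_2)=0$ for slope reasons, it is enough to prove $\psi(Q_1,Q_2)>0$. Each $Q_i$ is filtered by copies of $J$ and by sheaves $\cI_R$. Let $d=\deg R$.

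\emph{The pairs $(\cI_R,B)$ with $B=\cI_{R'}$ or $B=J$.} By \eqref{extR}, the only non-zero Ext group is $\Ext^1=\HH^0(\OO_{\p^1}(d-2)\otimes B_R)$. Its dimension is $d-1$, respectively $2d-1$. A class that dies on $U$ vanishes at the $d$ points of $R\cap S$. The space $\Hom_U$ has dimension $1$, respectively $g+1$. Therefore
\[
\psi(\cI_R,\cI_{R'})\ge d-2,\qquad \psi(\cI_R,J)\ge d-g-1 .
\]

\emph{The pair $(J,\cI_R)$.} Here $\Hom_U=0$, and $\Ext^1(J,\cI_R)$ injects into $\Ext^1(J,\OO_X)=\HH^0(E_*)^*$. A non-zero class that dies on $U$ would give a non-zero map $E_*|_S\to\OO_S$, against \eqref{restr}. So $\epsilon=0$, and
\[
\psi(J,\cI_R)=\chi(E_*,\OO_R)=3g-2-d\ge2g-3 .
\]

\emph{The pair $(J,J)$.} Here $\epsilon\le\ext^1(J,J)$, so $\psi\ge-1-\ext^2(J,J)$. We bound the last term using \eqref{J}. By \eqref{extR}, $\Ext^2(\cI_{R_*},\cI_{R_*})=\Ext^2(\cI_{R_*},\LL)=0$. Next, $\ext^2(\LL,\cI_{R_*})\le\ext^1(\LL,\OO_{R_*})=g+1$. The linear presentation of $\LL(2)$ gives $\Ext^1(\LL,\LL(-2))=0$. Hence
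\begin{align*}
\ext^2(\LL,\LL)=\ext^1(\LL,\LL(-1))&\le\ext^1_S(\LL_S,\LL_S(-1))\\
&=2n+\dim\Hom(\LL_S,\LL_S(1))\le4n+1 .
\end{align*}
For the last inequality, note that $\LL_S$ is torsion-free of rank one on an integral curve of degree $2n$. Altogether $\psi(J,J)\ge1-5g$.

Let $b_i=c(E_i)$ be the number of blocks of $E_i$. Then $Q_i$ involves $b_i$ copies of $J$, at least $3b_i$ curves of degree $g+1$, and at most $b_i$ other curves. Summing up,
\[
\psi(Q_1,Q_2)\ge\big(9(g-1)-(g-1)+3(2g-3)+1-5g\big)b_1b_2=(9g-16)b_1b_2>0 .\qedhere
\]
\end{proof}

Let $E$ be standard and let $N\subset E_S$ be a subsheaf. We put $t(N)=r(N)-\hh^0(N)$, so that $0\le t(N)\le r(N)$, and call $(r(N),c(N),t(N))$ the \emph{class} of $N$. For $N=E_S$ this is $(r,c,t)$. For $\lambda\in[0,1]$ let $\ell_\lambda=(1-\lambda)r+\lambda t$, a linear function of the class. We say that $E$ is \emph{$\lambda$-semistable} if
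\[
\theta_\lambda(N):=c(E)\,\ell_\lambda(N)-c(N)\,\ell_\lambda(E)\ge0\qquad\text{for all }N\subset E_S .
\]
For $\lambda=0$ this says that $E_S$ is semistable, and then $E$ is semistable too.

The restriction of a block to $S$ is stable, by Lemma \ref{degone}(b). So a block is $\lambda$-semistable for every $\lambda$. It also follows that, for any standard $E$,
\begin{equation}\label{subs}
r(N)\ge(6g-2)c(N),\qquad\text{and}\qquad c(N)<c(E)\ \text{ if }\ r(N)<r(E).
\end{equation}
If $E$ is an extension of $E_1$ by $E_2$, then $N$ induces subsheaves $N_i\subset (E_i)_S$ with
\begin{equation}\label{super}
t(N)\ge t(N_1)+t(N_2).
\end{equation}
Hence an extension of $\lambda$-semistable bundles with the same ratio $c/\ell_\lambda$ is $\lambda$-semistable. Finally, let
\[
\Omega=\{(r,c,t)\in\Z^3:\ c\ge1,\ r\ge(6g-2)c,\ 0\le\delta<g\}.
\]

\begin{lem}\label{wall}
Let $E$ be a $\lambda$-semistable standard bundle of class $v\in\Omega$, with $\lambda>0$. Let $N\subset E_S$ have class $v'$, with $\theta_\lambda(N)=0$ and $\theta_0(N)<0$. Then $v'$ and $v''=v-v'$ lie in $\Omega$.
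\end{lem}

\begin{proof}
Since $cr'<c'r$, \eqref{subs} gives $0<c'<c$ and the conditions on the ranks $r',r''$. As $\delta'+\delta''=\delta<g$, it remains to prove that $\delta'$ and $\delta''$ are non-negative. The function $\theta_\lambda(N)$ is affine in $\lambda$, so $\theta_1(N)\ge0$. Hence $c\delta'-c'\delta=g\theta_1(N)-\theta_0(N)>0$, and $\delta'>0$.

Suppose that $\delta''<0$. By $\lambda$-semistability, saturating $N$ does not change its class, so we assume that $N$ is saturated. Put $P=(E_S/N)^{**}$ and $W=\HH^0(P)$. The image $V\subset W$ of $\HH^0(E_S)$ has dimension $r''-t''$; let $m$ be its codimension. For a general curve section $C\subset S$, \eqref{restr} gives $\HH^1(P_C(1))=0$. So
\[
\hh^0(P(1))\le\dim W+n(r''+2c'')=\dim W+g\dim V+\delta'' .
\]
Therefore the kernel $\Sigma$ of $W\otimes\HH^0(\OO_S(1))\to\HH^0(P(1))$ has dimension greater than $gm$.

Let $W_0\subset W$ be the smallest subspace with $\Sigma\subset W_0\otimes\HH^0(\OO_S(1))$. Let $N_0$ and $K_0$ be the image and the kernel of $W_0\otimes\OO_S\to P$. The sheaf $N_0$ is a quotient of a sum of copies of the stable bundle $T$, so $r(N_0)\le g\,c(N_0)$. The sheaf $K_0$ has no sections, and it embeds in a trivial bundle of the same rank. Thus
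\[
gm<\dim\Sigma=\hh^0(K_0(1))\le\hh^0(K_0|_C(1))\le g\,r(K_0).
\]
It follows that $\dim(W_0\cap V)\ge r(N_0)+r(K_0)-m>r(N_0)$. So the preimage $\tilde N\subset E_S$ of $N_0$ has $t(\tilde N)<t(N)$. We obtain
\[
\theta_\lambda(\tilde N)<c(N_0)\big((1-\lambda)gc-\ell_\lambda(E)\big)\le0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{alllambda}
For all $v=(r,c,t)\in\Omega$ and $\lambda\in[0,1]$ there is a $\lambda$-semistable standard bundle of class $v$, whose curves avoid any given curve.
\end{prop}

\begin{proof}
\step{1}{Treat the case $\lambda=1$.}
We have $t\ge4c$, and the inequality is strict if $\delta>0$. Write $t$ as a sum of $c$ integers $t_i\ge4$ which differ by at most one. Take blocks with these values $t_i$. We give one block with maximal $t_i$ the same $\delta$ as $v$, and all the others $\delta=0$. For each block, the restriction of $Q$ to $S$ is stable of degree one and rank $t_i$. By Lemma \ref{extension} and the Farey recursion, there is a standard bundle $E$ of class $v$ such that $Q(E)_S$ is semistable. The image $\bar N\subset Q(E)_S$ of a subsheaf $N\subset E_S$ satisfies $c(N)\le c(\bar N)$ and $t(N)\ge r(\bar N)$. So $E$ is $1$-semistable.

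\step{2}{Reduce to crossing one wall.}
We use induction on $c$; for $c=1$ we have the blocks. If $v$ is divisible, we take a direct sum. So let $v$ be primitive. Consider the finitely many affine functions $\lambda\mapsto c(u)\ell_\lambda(w)-c(w)\ell_\lambda(u)$, with $u,w\in\{0,\dots,r\}^3$. Subdivide $[0,1]$ at the zeros of those which are not identically zero. For standard bundles of rank at most $r$, semistability at an interior point of an interval implies semistability on the whole closed interval.

By Step 1, it is thus enough to prove the following. Let $\lambda$ be an interior point of an interval with upper end $\lambda_0$. If there is a $\lambda_0$-semistable bundle of class $v$, then there is a $\lambda$-semistable one.

If the given bundle is not $\lambda$-semistable, it has a subsheaf with $\theta_{\lambda_0}=0$ and $\theta_0<0$. By Lemma \ref{wall}, $v=v'+v''$, where $v',v''\in\Omega$ are independent vectors of the rank $2$ lattice $\Lambda=\ker\theta_{\lambda_0}\cap\Z^3$. Among the pairs of independent vectors $v_1,v_2\in\Lambda$ with sum $v$ that lie in the cone spanned by $v'$ and $v''$, choose one spanning a sublattice of minimal index.

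This pair is a basis of $\Lambda$. Otherwise $\Lambda$ contains a non-zero $w=\alpha v_1+\beta v_2$ with $0\le\alpha,\beta<1$. We have $\alpha\ne\beta$ since $v$ is primitive, and the pair $(w,v-w)$ has smaller index.

Both vectors $v_i=(r_i,b_i,t_i)$ lie in $\Omega$, and $b_i<c$. We order them so that $b_1r_2-b_2r_1>0$.

\step{3}{Cross the wall.}
By induction there are $\lambda$-semistable standard bundles $E_i$ of class $v_i$, built from disjoint curves. Let $E$ be the extension given by Lemma \ref{extension}. It is $\lambda_0$-semistable. If it is not $\lambda$-semistable, there is $N\subset E_S$ with $\theta_{\lambda_0}(N)=0$ and $\theta_0(N)<0$. Then \eqref{super} is an equality, and the classes of $N_1$ and $N_2$ lie in $\Lambda$. Write the class of $N_i$ as $x_iv_1+y_iv_2$.

The $\lambda$-semistability of $E_i$ gives $b_i\,r(N_i)\ge c(N_i)\,r_i$, that is, $y_1\ge0$ and $x_2\le0$. From $\theta_{\lambda_0}(N_2)=0$ we get $c(N_2)\ge0$, so $y_2\ge0$. From $c(N_1)\le b_1$ we get $x_1\le1$. Finally, $\theta_0(N)<0$ means that $x_1+x_2>y_1+y_2$. Hence $x_1=1$ and $x_2=y_1=y_2=0$.

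So $N\to(E_1)_S$ is an isomorphism outside a finite set. Then the extension of bundles splits on $S$, and so does the extension of their quotients by global sections. This contradicts the choice of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $\delta<g$, apply Proposition \ref{alllambda} with $\lambda=0$. For $\delta\ge g$ we use induction on $c$, the case $c=1$ being Theorem \ref{one}. Write $(r,c)=(r_1,b_1)+(r_2,b_2)$, with $b_i\ge1$. We take the summands proportional if $\gcd(r,c)>1$, and as in the Farey recursion otherwise. In both cases $r_i\ge(6g-2)b_i$. Since $\delta\ge g$, we have
\[
-r\le s\le\Big\lfloor\frac{2nb_1-r_1}g\Big\rfloor+\Big\lfloor\frac{2nb_2-r_2}g\Big\rfloor .
\]
So by induction there are semistable ACM bundles $E_i$ with invariants $(r_i,b_i,s_i)$, where $s_1+s_2=s$ and $s_i<0$. In the first case we take $E_1\oplus E_2$. In the second case the $E_i$ are stable, and \eqref{euler} gives $\chi(E_1,E_2)\le1-n<0$. We conclude by Lemma \ref{mediant}.
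\end{proof}

\section{Applications}\label{apps}

\subsection{Bundles of rank $3$ and $4$}
In these ranks no case is left open.

\begin{corol}\label{low}
The values of $c_2$ taken by ACM bundles of rank $3$ and $4$ on $X$, stable for $c_1\le1$ and semistable for $c_1=2$, are exactly the following.
\[
\begin{array}{c|c|c|c}
r&c_1=0&c_1=1&c_1=2\\ \hline
3&6&[\,g+2-\lfloor g/3\rfloor,\ g+5\,]&\\
4&8&[\,g+3-\lfloor g/4\rfloor,\ g+7\,]&[\,4g-2\lfloor g/2\rfloor,\ 4g+4\,]
\end{array}
\]
When $c_1=1$ and $r=g$, the left end of the interval must be omitted.
\end{corol}

\begin{proof}
Only $(r,c_1)=(4,2)$ is not covered by the main theorem. Here the claim is that $-4\le s\le2\lfloor g/2\rfloor$. Sums of two bundles from Theorem \ref{ranktwo} give all these values, and $s\ge-4$ by Proposition \ref{necessary}. The upper bound follows from Lemma \ref{mukai}, applied to the stable factors of $E_S$, once we know that $E_S$ is semistable.

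Suppose that it is not. Since $\HH^0(E_S(-1))=\HH^0(E_S^*)=0$, its Harder--Narasimhan filtration has two factors $N_1,N_2$ of rank $2$, with slopes $\ge1$ and $\le0$. The Grauert--M\"ulich construction \cite[proof of Theorem 3.1.2]{HL} gives a non-zero map $T^*\to\mathscr Hom(N_1,N_2)$. The source is stable of slope $-1/g$ and the target is semistable of slope $\le-1$, a contradiction.
\end{proof}

\subsection{Quartic threefolds}

\begin{corol}
Let $X\subset\p^4$ be any smooth quartic threefold.
\begin{enumerate}[i)]
\item Some hyperplane section of $X$ is defined by the determinant of a $4\times4$ matrix of linear forms.
\item There are stable ACM bundles of rank $3$ on $X$ with $(c_1,c_2,c_3)$ equal to each of $(2,9,3)$, $(2,10,4)$, $(2,11,5)$, $(3,18,10)$ and $(4,28,18)$.
\end{enumerate}
\end{corol}

The five triples in (ii) appear in the table of \cite[Theorem 1.4]{AM}, where no example is given for them.

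\begin{proof}
For (i), take the linear resolution on $\p^3$ of the Ulrich sheaf of Proposition \ref{ulrich}. For (ii) we use the bundles $E$ of rank $3$ from Corollary \ref{low}. The first three triples are those of $E^*(1)$, for $c_1(E)=1$ and $c_2(E)=5,6,7$. The last two are those of $E(1)$, for $(c_1(E),c_2(E))=(0,6)$ and $(1,8)$.
\end{proof}

\end{document}
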